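\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{lem}[Th]{Lemma}
\newtheorem{cor}[Th]{Corollary}
\newtheorem{observation}[Th]{Observation}
\theoremstyle{definition}
\newtheorem{DEF}[Th]{Definition}
\newtheorem{REM}[Th]{Remark}

\newcommand{\D}{\mathcal D}
\newcommand{\Dcl}{\widetilde{\mathcal D}}
\newcommand{\I}{\mathsf I}
\newcommand{\R}{\mathsf R}
\newcommand{\E}{\mathsf E}
\newcommand{\opE}{\mathbb E}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\tbw}{{\textstyle\bigwedge}}
\newcommand{\tbv}{{\textstyle\bigvee}}
\newcommand{\tos}{\to^{\ast}}
\DeclareMathOperator{\tp}{tp}

\begin{document}

\title{On the size of notations for cut-reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aehlig and Beckmann bounded the size of the notations that occur in
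continuous cut-reduction. We give a shorter proof, based on the shape of
these notations.

If $d$ has height $h$, then every notation reached from $\E d$ is a stack
with at most $h$ entries, each holding at most one sub-derivation of $d$.
If those have notations of size at most $s$, counting symbols gives the
bound $h(s+2)-1$, which is attained. The bounds for iterated cut-reduction
follow, and so does the theorem that Aehlig and Beckmann's size function
never increases along a branch.
\end{abstract}

\section{Introduction and Related Work}

Mints' continuous cut-reduction operator $\opE$ \cite{Mints} lowers the
cut-rank of an infinitary derivation by one, working from the root towards
the leaves. Buchholz \cite{Buchholz91,Buchholz97} represented this process
by finite terms, from which one reads off the last inference of a
derivation and terms for its premises. Aehlig and Beckmann \cite{AB} showed
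that these terms stay small, and used this to characterise definable search
problems in Bounded Arithmetic. With $2_0(x)=x$ and
$2_{k+1}(x)=2^{2_k(x)}$, their bounds are as follows.
\begin{quote}
Suppose that $d$ has height $h$ and that the notations for its
sub-derivations have size at most $s$. Then size $h(s+2)$ suffices for the
sub-derivations of $\opE(d)$. For $k\ge1$ and $s,h\ge2$, size
$2_{k-1}(2h)\cdot s$ suffices for those of $\opE^k(d)$.
\end{quote}
Their proof introduces a recursively defined size function $\vartheta$ and
shows that it dominates the actual size. Their main theorem
\cite[Theorem~9.7]{AB} then verifies, for each of six rewrite rules, that
$\vartheta$ does not increase. The bounds result from extending this to
reduction sequences, restricting to a bounded subsystem, and evaluating
$\vartheta$. (All numbers and comparisons refer to the arXiv version of
\cite{AB}.)

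\bigskip

We will instead ask which terms can occur. A reduction starting from $\E d$
either keeps its leading $\E$, or ends in a short prefix followed by a
reduct of $\E c$, where $c$ is lower than $d$. So fewer than $h$ prefixes
can accumulate. This is Lemma~\ref{lem:stack}, and the size bound is a count
of the symbols in it. The argument uses no auxiliary measure and no
rule-by-rule estimate of sizes. It gives the optimal constant, and it can be
iterated as it stands. It also gives the bound in terms of the number of
steps, for which \cite{AB} introduces a further family of
functions~$\vartheta_k$.

The applications in \cite{AB} use the inequality for $\vartheta$ itself, as
a condition that is preserved during a local search. We therefore also
deduce that inequality from the same lemma, for arbitrary terms and with
$\vartheta$ unchanged (Theorem~\ref{th:theta}). The applications need no
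modification, and we do not repeat them.

\bigskip

The notations are Buchholz', and their abstraction to a rewrite system is
due to Aehlig and Beckmann. The idea that one unit of height pays for $s+2$
symbols is already present in the definition of $\vartheta$. Reading a term
as a stack is a standard device for abstract machines, and the view of
cut-elimination as backtracking goes back at least to Coquand
\cite{Coquand}. Beckmann and Buss \cite{BB} apply proof notations to further
search problems. Buss \cite{Buss} and Pudl\'ak and Thapen \cite{PT} obtain
succinct descriptions of cut-reduced proofs from different, dag-like
constructions, the latter addressing nodes by paths in the given proof. Our
contribution is only the shorter route to the bounds for Mints' operator,
together with the exact constant.

\section{Notations for cut-elimination}\label{sec:notations}

We recall the setting of \cite[Sections~5--7]{AB}. Derivations are built
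from the inferences $\mathrm{Ax}_A$, $\tbw_C$, $\tbv^k_C$, $\Cut_C$ and
$\Rep$, which have $0$, $\omega$, $1$, $2$ and $1$ premises respectively.
We write $C[k]$ for the $k$-th immediate sub-formula of $C$, and $\approx$
for the given identity between formulae. A cut on a disjunction or on $\bot$
is read as the cut on its negation, with the premises exchanged.

In a \emph{notation system} every notation $d$ has a last inference
$\tp(d)$, a notation $d[i]$ for each premise of that inference, and positive
integers $|d|$ and $o(d)$, its \emph{size} and \emph{height}, such that
$o(d[i])<o(d)$. Unfolding $\tp$ and $\cdot[\cdot]$ produces the derivation
denoted by $d$. The system is extended by terms $\I^k_Cd$, $\R_Cde$ and
$\E d$, which unfold as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|l}
\text{term}&\text{case}&\text{last inference}&\text{premises}\\ \hline
\I^k_Cd&\tp(d)=\tbw_D,\ D\approx C&\Rep&\I^k_C(d[k])\\
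       &\text{otherwise}&\tp(d)&\I^k_C(d[i])\\ \hline
\R_Cde &\tp(e)=\tbv^k_D,\ D\approx\neg C&\Cut_{C[k]}
       &\I^k_Cd,\ \ \R_Cd(e[0])\\
       &\text{otherwise}&\tp(e)&\R_Cd(e[i])\\ \hline
\E d   &\tp(d)=\Cut_C&\Rep&\R_C(\E(d[0]))(\E(d[1]))\\
       &\text{otherwise}&\tp(d)&\E(d[i])
\end{array}
\]
Read as recursion equations on derivations, the table is the definition of
Mints' operators. Thus $\E d$ denotes the result of applying $\opE$ to the
derivation denoted by $d$, and its iterated premises denote all
sub-derivations of that result. It is classical that $\opE$ turns a
derivation of cut-rank at most $m+1$ into a derivation of the same sequent
with cut-rank at most $m$ \cite{Mints,Buchholz91}. None of our proofs uses
this fact.

\section{The Abstract System of Notations}

As in \cite{AB}, an operator counts as one symbol, whatever its indices. We
may therefore erase the indices and retain only the last column of the
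table.

\begin{DEF}[{\cite[Section~8]{AB}}]
An \emph{abstract system of proof notations} consists of a set $\D$,
functions $|\cdot|$ and $o$ from $\D$ to the positive integers, and a
relation $\to$ on $\D$ along which $o$ strictly decreases. Its
\emph{closure} $\Dcl$ consists of the terms freely generated from $\D$ by
unary symbols $\I,\E$ and a binary symbol $\R$. We put
\begin{align*}
|\I d|&=|d|+1, & |\R de|&=|d|+|e|+1, & |\E d|&=|d|+1,\\
o(\I d)&=o(d), & o(\R de)&=o(d)+o(e), & o(\E d)&=2^{o(d)}-1,
\end{align*}
and extend $\to$ inductively by
\begin{gather*}
\I d\to\I d',\qquad \R de\to\R de',\qquad \R de\to\I d,\\
\E d\to\E d',\qquad \E d\to\R(\E d')(\E d''),
\end{gather*}
where a primed letter stands for any term reached in one step from the
unprimed one.
\end{DEF}

Heights decrease in $\Dcl$ as well, by the usual induction on $\to$. The
only rule that needs a calculation is the last, where
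$2(2^{o(d)-1}-1)<2^{o(d)}-1$.

\begin{DEF}
We call $t$ a \emph{reduct} of $d$, and write $d\tos t$, if $t$ is reached
from $d$ in zero or more steps. A term is \emph{$s$-bounded} if all its
reducts have size at most $s$. The system $\D$ is \emph{$s$-bounded} if all
its elements are.
\end{DEF}

A notation system becomes an abstract one by setting $d\to d[i]$ for each
premise. The terms of Section~\ref{sec:notations} have the size and height
of their erasures, and passing to a premise erases to a step of $\to$. So,
for a notation $d$ of the given system, a bound on the reducts of $\E^kd$
is a bound on the notations for all sub-derivations after $k$ rounds of
cut-reduction.

The rules never remove a leading $\I$, and they leave the first argument of
a leading $\R$ untouched until that $\R$ becomes an $\I$. In other words:

\begin{observation}\label{obs:IR}
The reducts of $\I x$ are the terms $\I u$ with $x\tos u$. The reducts of
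$\R xy$ are these same terms and the terms $\R xv$ with $y\tos v$.
\end{observation}

\section{Size Bounds}

Fix an abstract system $\D$. We regard $\R x$ as a prefix, just like $\I$.

\begin{DEF}
A \emph{frame} is a prefix $\I$, of size $1$, or a prefix $\R x$, of size
$|x|+1$. Every term is uniquely of the form $F_1\cdots F_m\,z$, where
$m\ge0$, the $F_j$ are frames, and the \emph{core} $z$ lies in $\D$ or
begins with $\E$.
\end{DEF}

\begin{lem}\label{lem:stack}
Let $d\in\Dcl$. Every reduct $t$ of $\E d$ has the form
\[
  t=F_1\cdots F_m\,\E a\qquad\text{with}\qquad m+o(a)\le o(d),
\]
where $a$ is a reduct of $d$, and each $F_j$ is $\I$ or $\R(\E b)$ for some
reduct $b$ of $d$.
\end{lem}

\begin{proof}[Proof by induction on $o(d)$]
As long as the leading $\E$ is kept, the term is $\E a$ with $d\tos a$. If
it is kept to the end, take $m=0$. Otherwise the reduction passes through
$\R(\E b)(\E c)$, where $b$ and $c$ are reducts of $d$ of height less than
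$o(d)$. By Observation~\ref{obs:IR},
\[
  t=\I\,u\ \text{ with }\ \E b\tos u,
  \qquad\text{or}\qquad
  t=\R(\E b)\,u\ \text{ with }\ \E c\tos u.
\]
Apply the induction hypothesis for $b$, respectively $c$, to $u$. The term
$t$ has one frame more than $u$, and $o(d)$ exceeds $o(b)$ and $o(c)$ by at
least one.
\end{proof}

\begin{Th}\label{th:size}
If $d\in\Dcl$ is $s$-bounded and has height $h$, then $\E d$ is
$(h(s+2)-1)$-bounded.
\end{Th}

\begin{proof}
By Lemma~\ref{lem:stack}, a reduct of $\E d$ consists of at most $h-1$
frames of size at most $s+2$, and a core of size at most $s+1$.
\end{proof}

Since $d$ may itself contain operators, the theorem can be applied
repeatedly. This gives Corollaries~9.9 and~9.11 of \cite{AB}.

\begin{cor}\label{cor:iterate}
Let $d\in\Dcl$ be $s$-bounded, of height $h$. Then $\E\E d$ is
$2^hh(s+4)$-bounded. If $s\ge2$ and $k\ge1$, then $\E^kd$ is
$(2_{k-1}(2h)\cdot s)$-bounded.
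\end{cor}

\begin{proof}
Put $h_k=o(\E^kd)$, $s_0=s$ and $s_{k+1}=h_k(s_k+2)$. By
Theorem~\ref{th:size}, $\E^kd$ is $s_k$-bounded. The first claim follows
from $s_2=(2^h-1)(h(s+2)+2)$.

For the second, write $2_{k-1}(2h)=2x$, so that $x$ is a positive integer.
We show $h_{k-1}\le x$ and $s_k\le2xs$ by induction on $k$. For $k=1$ we
have $x=h$ and $h(s+2)\le2hs$. For the step, $h_k\le2^x-1\le2^{2x}/2$, and
$2x\le2^x$ gives
\[
  s_{k+1}\le(2^x-1)(2xs+2)\le(2^x-1)(2^x+1)s<2^{2x}s.\qedhere
\]
\end{proof}

\begin{REM}
Theorem~\ref{th:size} is optimal for all $h,s\ge1$. Take a chain
$d_h\to\dots\to d_1$ with $o(d_j)=j$ and $|d_j|=s$. Then $\E d_h$ reduces
to $\R(\E d_{h-1})\cdots\R(\E d_1)\,\E d_1$, which has size $h(s+2)-1$.
\end{REM}

\begin{REM}
In the proof of Lemma~\ref{lem:stack}, the reduction leading to $u$ is
shorter than the one leading to $t$. So $n$ steps create at most $n$ frames.
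If $d$ is $s$-bounded, a term reached from $\E d$ in $n$ steps therefore has
size less than $(n+1)(s+2)$. This is the size estimate used for
\cite[Observation~9.12]{AB}.
\end{REM}

\section{The size function}

It remains to obtain the theorem in the form used for local search in
\cite[Section~13]{AB}. We fix $s$, and write $\vartheta(d)$ for the number
called $\vartheta(d)(s)$ there.

\begin{DEF}[{\cite[Definition~9.5]{AB}}]
Put $\vartheta(d)=s$ for $d\in\D$, and
\begin{gather*}
\vartheta(\I x)=\vartheta(x)+1,\qquad
\vartheta(\E x)=o(x)(\vartheta(x)+2),\\
\vartheta(\R xy)=\max\{|x|+1+\vartheta(y),\ \vartheta(\I x)\}.
\end{gather*}
\end{DEF}

The two arguments of the maximum correspond to keeping the frame $\R x$ and
to taking the step $\R xy\to\I x$. Read a term $t$ from left to right, and
take this step whenever the second argument is the larger one. Steps are
allowed behind frames, and every frame we pass contributes exactly its size.
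On reaching a core $z$, we have thus found a reduct
\begin{equation}\label{eq:attained}
  t\tos F_1\cdots F_m\,z\qquad\text{with}\qquad
  \vartheta(t)=|F_1|+\dots+|F_m|+\vartheta(z).
\end{equation}
So $\vartheta$, too, can be bounded by counting frames.

\begin{Th}\label{th:theta}
Let $\D$ be $s$-bounded. For every $d\in\Dcl$ and every reduct $t$ of $d$,
\[
  |t|\le\vartheta(t)\le\vartheta(d).
\]
\end{Th}

\begin{proof}
The first inequality holds for all terms, because each clause for
$\vartheta$ dominates the corresponding clause for the size.

We prove the second by induction on the build-up of $d$. For $d\in\D$ both
sides equal $s$. If $d$ begins with $\I$ or $\R$, then
Observation~\ref{obs:IR} lists the possible $t$, and the induction
hypothesis gives the claim at once. Let $d=\E x$, and put
$c=\vartheta(x)+2$. By induction hypothesis, every reduct $b$ of $x$
satisfies $|b|\le\vartheta(b)\le c-2$. Apply Lemma~\ref{lem:stack} to the
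reduct in \eqref{eq:attained}. Its frames have size at most $c$, and its
core is $\E a$ with $x\tos a$ and $m+o(a)\le o(x)$. Hence
\[
  \vartheta(t)\le mc+o(a)c\le o(x)c=\vartheta(d).\qedhere
\]
\end{proof}

Theorem~\ref{th:theta} contains Proposition~9.6, Theorem~9.7 and Lemma~9.8
of \cite{AB}. For $d\in\D$, the value $\vartheta(\E^kd)$ is the number $s_k$
estimated in the proof of Corollary~\ref{cor:iterate}, which gives their
Lemma~9.10 as well.

\end{document}
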